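\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\rbar}{{\overline{r}}}
\newcommand{\hull}{{\textup{div}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Canonical Height Zero for Monomial Maps]
{Minimal Polynomials and Points of Canonical Height Zero for Monomial Maps}
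\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P30; Secondary: 11G50}
\keywords{canonical height, monomial map, arithmetic degree}

\begin{abstract}
Let $\f$ be a dominant monomial map of $\GG_m^N$ with dynamical degree
greater than~$1$. Silverman used Baker's theorem on linear forms in
logarithms to show that the points of canonical height zero for~$\f$
lie in the divisible hull of an algebraic subgroup of specified
positive codimension. We give a short proof in which Baker's theorem is
replaced by rounding the coefficients of one polynomial and applying
Northcott's theorem. The proof also gives equations for the subgroup
and shows that the inclusion is an equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be an $N$-by-$N$ integer matrix with $\det A\ne0$, and
let
\[
  \f=\f_A:\GG_m^N\longrightarrow\GG_m^N,\qquad
  (x_j)_{1\le j\le N}\longmapsto
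  \Bigl(\prod_{j} x_j^{a_{ij}}\Bigr)_{1\le i\le N},
\]
be the corresponding \emph{monomial map}. Viewing $\f$ as a rational
self-map of~$\PP^N$, put
\[
  \delta_\f=\lim_{n\to\infty}(\deg\f^n)^{1/n},\qquad
  \ell_\f=\inf\bigl\{t\ge0:\deg\f^n=O(n^t\delta_\f^n)\bigr\}.
\]
Silverman~\cite{Sil} attached to a point $P\in\GG_m^N(\Qbar)$ its
\emph{canonical height} and its \emph{arithmetic degree},
\[
  \hhat_\f(P)=\limsup_{n\to\infty}
     \frac{h\bigl(\f^n(P)\bigr)}{n^{\ell_\f}\delta_\f^n},
  \qquad
  \alpha_\f(P)=\limsup_{n\to\infty}h\bigl(\f^n(P)\bigr)^{1/n}.
\]
Here $h$ is the Weil height, and one sets $\alpha_\f(P)=1$ if the
heights along the orbit are eventually zero. His main
theorem~\cite[Theorem~27]{Sil} says that, when $\delta_\f>1$, every
point with $\hhat_\f(P)=0$ has a positive power in a fixed algebraic
subgroup, whose codimension $\rbar(A)\ge1$ is read off from the Jordan
form of~$A$. His conjectures on arithmetic degrees and canonical
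heights follow for monomial maps.

The purpose of this note is to give an elementary proof of that
theorem. In abridged form, we prove the following; the full statement
is Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:intro}
The minimal polynomial of $A$ has an explicit divisor $q\in\ZZ[T]$ such
that $q(A)$ has rank $\rbar(A)$ and, for all $P\in\GG_m^N(\Qbar)$,
\[
  \hhat_\f(P)=0
  \quad\Longleftrightarrow\quad
  \text{$\f_{q(A)}(P)$ is a torsion point.}
\]
\end{theorem}

The idea is to collect the logarithms of all absolute values of the
coordinates of~$P$ in a single real matrix~$L$, and to study the monic
polynomial~$f_L$ of least degree with $f_L(A)L=0$. The roots of~$f_L$
and their multiplicities determine the growth of $h(\f^n(P))$. A
rounding argument of a few lines (Lemma~\ref{lem:rational}) shows
that~$f_L$ has rational coefficients, and the condition $\hhat_\f(P)=0$
then becomes the divisibility $f_L\mid q$. The only facts about heights
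that we need are the product formula and Northcott's theorem.

Section~\ref{sec:earlier} compares this with earlier arguments, and
Section~\ref{sec:heights} proves the standard estimates that we use. We
state the theorem and its corollaries in Section~\ref{sec:statement}
and prove them in Sections~\ref{sec:proof} and~\ref{sec:corollaries}.

\section{Relation to earlier work}
\label{sec:earlier}

\subsection{The proof by linear forms in logarithms}
The proof in~\cite[\S8]{Sil} extracts a limit of the matrices
$n^{-\ell_\f}\delta_\f^{-n}A^n$ along a subsequence and computes its
kernel. This yields $\Qbar$-linear relations among the numbers
$\log\|x_i\|_v$, where the $x_i$ are the coordinates of~$P$. Baker's
theorem, applied to each place~$v$ separately, shows that the conjugate
relations hold too. Galois descent then produces a lattice of integer
relations, whose rank is found by intersecting conjugate subspaces.
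Mello~\cite{Mel} follows the same route in his work on effective lower
bounds, and Lin's extension to toric varieties~\cite{Lin2} takes the
case of the torus from~\cite{Sil}. We are not aware of an earlier proof
of the full theorem that avoids Baker's theorem.

From~\cite{Sil} we keep the linearization of~$\f$ by logarithms and the
use of the product formula and Kronecker's theorem. The limit matrix,
the transcendence theorem and the descent of subspaces all disappear.
The reason is that the same relation holds at \emph{all} places at
once, which puts it within reach of Northcott's theorem.

\subsection{The height as a norm}
The principle behind Lemma~\ref{lem:rational} is classical. It is the
discreteness of the logarithmic embedding, which is the easy half of
Dirichlet's unit theorem. The same principle underlies Cassels' proof
that the N\'eron--Tate height stays positive definite over~$\RR$;
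see~\cite[\S VIII.9]{AEC}. For the Weil height as a norm on finitely
generated groups, see Vaaler~\cite{Vaa}, and for a use of heights on
such groups in dynamics, see Bell, Chen, and
Hossain~\cite[Lemma~5.2]{BCH}. Our contribution is to apply the
principle to the polynomial~$f_L$.

\subsection{Special cases and analogues}
When $A$ has a single eigenvalue~$\lambda$, necessarily an integer, Lin
and Wang~\cite[Theorem~18]{LW} compute $\hhat_\f$ in terms of the
monomial map of $(A-\lambda)^{\ell_\f}$. This gives
Theorem~\ref{thm:intro} in that case, where no question of rationality
arises. Kawaguchi and Silverman~\cite{KS} describe the zeros of nef
canonical heights on abelian varieties. Matsuzawa and Sano~\cite{MS}
determine arithmetic degrees on semi-abelian varieties by factoring the
minimal polynomial of the endomorphism. Sano~\cite{San} obtains height
growth of exact order $n^t\alpha^n$ for endomorphisms of smooth
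projective varieties, using a form of the standard
Lemma~\ref{lem:growth} below.

\section{Monomial maps and heights}
\label{sec:heights}

We use the notation $\f_B$ for every $N$-by-$N$ integer matrix~$B$,
singular or not, so that $\f_{BC}=\f_B\circ\f_C$. The norm $\|X\|$ of a
matrix is the sum of the absolute values of its entries. We write
$a_n\asymp b_n$ if there is a $c>0$ with $c^{-1}b_n\le a_n\le cb_n$ for
all large~$n$.

The absolute values of a number field~$K$ are normalized so that, for
$y,y_1,\dots,y_N\in K^*$,
\[
  \sum_{v}\log\|y\|_v=0
  \quad\text{and}\quad
  h(y_1,\dots,y_N)=\sum_{v}\max_i\log^+\|y_i\|_v .
\]
Northcott's theorem says that a subset of $\GG_m^N(K)$ of bounded
height is finite; see~\cite[Theorem~1.6.8]{BG}. Applied to the powers
of a point~$Q$, it gives Kronecker's theorem that $h(Q)=0$ if and only
if $Q$ is torsion.

\begin{definition}
Let $P=(x_1,\dots,x_N)\in\GG_m^N(K)$, and let $S$ be a finite nonempty
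set of places outside of which every $\|x_i\|_v$ equals~$1$. The
\emph{logarithm matrix} of~$P$ is the real matrix
\[
  L=\bigl(\log\|x_i\|_v\bigr)_{1\le i\le N,\;v\in S}.
\]
\end{definition}

\begin{lemma}
\label{lem:height}
Every $N$-by-$N$ integer matrix $B$ satisfies
\[
  2h\bigl(\f_B(P)\bigr)\le\|BL\|\le 2Nh\bigl(\f_B(P)\bigr).
\]
\end{lemma}
\begin{proof}
If $\f_B(P)=(y_1,\dots,y_N)$, then $BL=(\log\|y_i\|_v)$, and
$\|y_i\|_v=1$ for $v\notin S$. Each row of $BL$ sums to zero by the
product formula, so $\|BL\|=2\sum_v\sum_i\log^+\|y_i\|_v$. The inner
sum lies between its largest term and $N$ times that term.
\end{proof}

\begin{definition}
Let $X$ be a real matrix with $N$ rows. Its \emph{minimal polynomial}
relative to~$A$ is the monic generator $f_X$ of the ideal
\[
  \bigl\{g\in\CC[T]:g(A)X=0\bigr\}.
\]
The ideal is stable under complex conjugation, so $f_X\in\RR[T]$. We
write $F$ for the usual minimal polynomial of~$A$. Thus $F=f_I$, and
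$f_X\mid F$ for every~$X$.
\end{definition}

\begin{lemma}
\label{lem:growth}
Let $e_\lambda=\ord_\lambda f_X$ be the multiplicity of $\lambda$ as a
root of~$f_X$. Then
\[
  \|A^nX\|\asymp\sum_{f_X(\lambda)=0}n^{e_\lambda-1}|\lambda|^n .
\]
\end{lemma}
\begin{proof}
Write $X=\sum X_\lambda$, with the columns of $X_\lambda$ in the
generalized $\lambda$-eigenspace of~$A$. Then $e_\lambda$ is the least
$e\ge0$ with $(A-\lambda)^eX_\lambda=0$, and
$\|A^nX\|\asymp\sum\|A^nX_\lambda\|$ by equivalence of norms. If
$e_\lambda\ge1$, then in
\[
  A^nX_\lambda=\lambda^n\sum_{j=0}^{e_\lambda-1}
     \binom nj\lambda^{-j}(A-\lambda)^jX_\lambda
\]
the sum is a polynomial in $n$ of degree exactly $e_\lambda-1$.
\end{proof}

From now on, $\rho$ is the largest modulus of a root of~$F$, and
$\ell+1$ is the largest multiplicity in~$F$ of a root of
modulus~$\rho$. The first equality below is due to Hasselblatt and
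Propp~\cite{HP}, and the second to Lin~\cite{Lin1} and to Jonsson and
Wulcan~\cite{JW}.

\begin{proposition}
\label{prop:degree}
We have $\delta_\f=\rho$ and $\ell_\f=\ell$.
\end{proposition}
\begin{proof}
Let $A^n=(b_{ij})$. Each affine coordinate of $\f^n$ is a quotient of
monomials of degree at most $\deg\f^n$, so $|b_{ij}|\le\deg\f^n$.
Clearing denominators with $\prod_{i,j}x_j^{|b_{ij}|}$ shows that
$\deg\f^n\le2\|A^n\|$. Hence
$\deg\f^n\asymp\|A^n\|\asymp n^\ell\rho^n$, by Lemma~\ref{lem:growth}
with $X=I$.
\end{proof}

\section{Points of canonical height zero}
\label{sec:statement}

\begin{definition}
Call a root of $F$ \emph{dominant} if it has modulus $\rho$ and
multiplicity $\ell+1$. Let $\Lambda$ be the set of all Galois
conjugates of dominant roots; each of them has multiplicity $\ell+1$
in~$F$. Put
\[
  q(T)=\frac{F(T)}{\prod_{\lambda\in\Lambda}(T-\lambda)} .
\]
The coefficients of $q$ are Galois-invariant algebraic integers, so
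$q\in\ZZ[T]$. Let $\rbar(A)\ge1$ be the number of Jordan blocks of~$A$
that have size $\ell+1$ and eigenvalue in~$\Lambda$.
\end{definition}

For an algebraic subgroup $G\subset\GG_m^N$, the \emph{divisible hull}
$G(\Qbar)^\hull$ consists of the points $P\in\GG_m^N(\Qbar)$ with
$P^k\in G(\Qbar)$ for some $k\ge1$.

\begin{theorem}
\label{thm:main}
Let $A$ be an $N$-by-$N$ integer matrix with $\det A\ne0$, and let
$G\subset\GG_m^N$ be the kernel of $\f_{q(A)}$. Then
\[
  \dim G=N-\rbar(A)
\]
and
\[
  \bigl\{P\in\GG_m^N(\Qbar):\hhat_{\f_A}(P)=0\bigr\}=G(\Qbar)^\hull .
\]
\end{theorem}

\begin{remark}
The statement of~\cite[Theorem~27]{Sil} assumes $\delta_\f>1$ and
asserts the inclusion~$\subset$ with $\dim G\ge N-\rbar(A)$. Its proof
gives $\dim G=N-\rbar(A)$, which is what the applications need and what
we prove.

In~\cite{Sil}, $\rbar(A)$ is defined as the number of distinct Galois
conjugates of those summands in a Jordan decomposition of $\Qbar^N$
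that have dimension $\ell+1$ and a dominant eigenvalue. An element
$\sigma\in\Gal(\Qbar/\QQ)$ carries a Jordan decomposition of the
generalized eigenspace of~$\lambda$ to one for~$\sigma\lambda$. So that
number is always at least ours, and the two agree when the Galois group
permutes the summands. To get such a decomposition, decompose one
generalized eigenspace in each conjugacy class over $\QQ(\lambda)$ and
take conjugates. Some choice of this kind is implicit in~\cite{Sil},
since for $A=2I_2$ the lines through $(1,\sqrt2)$ and $(1,\sqrt3)$ have
four conjugates in all.
\end{remark}

\begin{example}
For $\f(x,y,z)=(x^2y,xy,z^2)$ we have
\[
  F=(T^2-3T+1)(T-2),\qquad
  \Lambda=\Bigl\{\tfrac{3\pm\sqrt5}{2}\Bigr\},\qquad q=T-2.
\]
Then $\f_{q(A)}(x,y,z)=(y,x/y,1)$, so $\hhat_\f(x,y,z)=0$ exactly when
$x$ and~$y$ are roots of unity.
\end{example}

The consequences drawn in~\cite[Corollaries~29 and 31--33]{Sil} also
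have short proofs in this setting. For a nonconstant polynomial~$f$,
let $\rho(f)$ be the largest modulus of a root.

\begin{corollary}
\label{cor:orbit}
Suppose that $\delta_\f>1$, and let $P\in\GG_m^N(\Qbar)$.
\begin{itemize}
\item[\textup{(a)}]
If $\hhat_\f(P)=0$, then the orbit of $P$ lies in a proper algebraic
subgroup of~$\GG_m^N$.
\item[\textup{(b)}]
If $\det(T-A)$ is irreducible over~$\QQ$, then $\hhat_\f(P)=0$ if and
only if $P$ is preperiodic.
\end{itemize}
\end{corollary}

\begin{corollary}
\label{cor:degree}
Let $p_1,\dots,p_s\in\ZZ[T]$ be the monic irreducible factors
of~$\det(T-A)$.
\begin{itemize}
\item[\textup{(a)}]
The values of $\alpha_\f$ on $\GG_m^N(\Qbar)$ are exactly
$1,\rho(p_1),\dots,\rho(p_s)$.
\item[\textup{(b)}]
If $A$ is diagonalizable over $\CC$ and $\delta_\f>1$, then
$\hhat_\f(P)>0$ if and only if $\alpha_\f(P)=\delta_\f$.
\end{itemize}
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}
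\label{sec:proof}

Fix $P\in\GG_m^N(\Qbar)$ and a number field $K$ containing its
coordinates, and let $L$ be its logarithm matrix. The next lemma takes
the place of Baker's theorem.

\begin{lemma}
\label{lem:rational}
The polynomial $f_L$ has rational coefficients.
\end{lemma}
\begin{proof}
Let $d=\deg f_L$. For each integer $k\ge1$, round the coefficients of
$kf_L$ down to obtain a polynomial $g_k\in\ZZ[T]$ with leading
term~$kT^d$. The matrices
\[
  g_k(A)L=(g_k-kf_L)(A)L
\]
are bounded independently of~$k$, because $g_k-kf_L$ has degree at
most~$d$ and coefficients in $(-1,0]$. By Lemma~\ref{lem:height}, the
points $\f_{g_k(A)}(P)\in\GG_m^N(K)$ have bounded height. By
Northcott's theorem two of them coincide, say those with indices $j<k$.
Taking logarithms of absolute values gives $(g_k-g_j)(A)L=0$. Thus
$g_k-g_j$ is a multiple of $f_L$ with leading term $(k-j)T^d$, and so
\[
  f_L=\frac{g_k-g_j}{k-j}\in\QQ[T].\qedhere
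\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Put $e_\lambda=\ord_\lambda f_L$. Lemmas~\ref{lem:height}
and~\ref{lem:growth} give
\begin{equation}
  \label{eqn:growth}
  h\bigl(\f^n(P)\bigr)\asymp
  \sum_{f_L(\lambda)=0}n^{e_\lambda-1}|\lambda|^n .
\end{equation}
Since $f_L\mid F$, a term of this sum equals $n^\ell\rho^n$ if
$\lambda$ is dominant and $e_\lambda=\ell+1$, and is $o(n^\ell\rho^n)$
otherwise. Using Proposition~\ref{prop:degree}, we obtain
\begin{align*}
  \hhat_\f(P)=0
  &\iff e_\lambda\le\ell\text{ for all dominant $\lambda$}\\
  &\iff e_\lambda\le\ell\text{ for all $\lambda\in\Lambda$}
     &&\text{by Lemma~\ref{lem:rational},}\\
  &\iff f_L\mid q
     &&\text{since $f_L\mid F$,}\\
  &\iff q(A)L=0
     &&\text{by definition of $f_L$,}\\
  &\iff h\bigl(\f_{q(A)}(P)\bigr)=0
     &&\text{by Lemma~\ref{lem:height}.}
\end{align*}
By Kronecker's theorem, the last condition says that
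$\f_{q(A)}(P^k)=\f_{q(A)}(P)^k=1$ for some $k\ge1$, that is,
$P\in G(\Qbar)^\hull$.

The Smith normal form of $q(A)$ shows that $\dim G=N-\rank q(A)$. On a
Jordan block of~$A$ of size~$t$ and eigenvalue~$\lambda$, the rank of
$q(A)$ is $\max\{0,t-\ord_\lambda q\}$. As $t\le\ord_\lambda F$, this
rank is~$1$ if $\lambda\in\Lambda$ and $t=\ell+1$, and is~$0$
otherwise. Hence $\rank q(A)=\rbar(A)$.
\end{proof}

\section{Proof of the corollaries}
\label{sec:corollaries}

\begin{proof}[Proof of Corollary~$\ref{cor:orbit}$]
(a) By Theorem~\ref{thm:main}, $P$ lies in the kernel of $\f_{kq(A)}$
for some $k\ge1$. This subgroup has dimension $N-\rbar(A)<N$, and $\f$
maps it into itself because $A$ commutes with~$q(A)$.

(b) Here $q=1$, so the points of canonical height zero are the torsion
points. They are preperiodic, since $\f$ maps the finite group of
$k$-torsion points into itself. Conversely, a finite orbit has bounded
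height, which forces $\hhat_\f(P)=0$ as $\delta_\f>1$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:degree}$]
(a) If $L=0$, as happens for the identity point, then
$\alpha_\f(P)=1$. Otherwise~\eqref{eqn:growth} gives
$\alpha_\f(P)=\rho(f_L)$. By Lemma~\ref{lem:rational}, $f_L$ is a
product of powers of the~$p_i$, so this is one of the~$\rho(p_i)$.
Conversely, the singular matrix $p_i(A)$ annihilates a nonzero vector
$(m_1,\dots,m_N)\in\ZZ^N$. For $P=(2^{m_1},\dots,2^{m_N})$ we have
$L\ne0$ and $p_i(A)L=0$, so $f_L=p_i$ by Lemma~\ref{lem:rational}.

(b) Now $F$ has simple roots and $\ell=0$. By~\eqref{eqn:growth}, each
of the two conditions holds exactly when $f_L$ has a root of
modulus~$\rho$.
\end{proof}

\end{document}
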